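\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\vp}{\varepsilon}
\newcommand{\ovl}{\overline}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}

\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}

\begin{document}

\begin{center}
{\bf
A MEAN VALUE PROOF OF STRAUBE'S THEOREM ON\\
STEIN NEIGHBORHOODS AND THE $\pmb{\bar\partial}$-NEUMANN PROBLEM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.25in}

\centerline{1. INTRODUCTION}

This note gives a short proof of a theorem of Straube ([\ref{St}], Theorem~1):
the $\bar\partial$-Neumann problem on a smooth bounded pseudoconvex domain
$\Omega$ is globally regular if the $\vp$-neighborhoods of $\ovl\Omega$ agree
with pseudoconvex domains up to an error $o(\vp^3)$.

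Straube shows that this hypothesis forces the complex Hessian of the signed
boundary distance to annihilate the Levi null directions. He then applies the
vector field criterion of [\ref{B-S1}, \ref{B-S3}]. His proof of the statement
about the Hessian has three stages, all concerned with the normal derivative
of the Levi form of the parallel hypersurfaces. Pseudoconvexity of the inner
hypersurfaces gives this derivative one sign. The opposite sign comes from the
Lewy extension theorem, with a uniform cubic lower bound on the depth of
extension that has to be extracted from the proof of [\ref{H}],
Theorem~2.6.13. Finally, the vanishing of the derivative is transferred to the
mixed terms of the Hessian, either by a Cauchy--Schwarz argument for a form
that blows up at the boundary or by a formula of Weinstock ([\ref{W}]). A
recent computation of Liu ([\ref{L}], section~3) also addresses this last
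stage.

In section~2 we replace all three stages by the sub-mean value inequality on
one circle. The inequality is applied to minus the logarithm of the boundary
distance of the given pseudoconvex \emph{neighborhood}. The hypothesis
controls the values of this function, and a mean value requires no control of
its derivatives. We extend no holomorphic functions and do not use the Levi
form of any parallel hypersurface. The passage to regularity rests on the same
general criterion as in [\ref{St}], and we construct the vector fields that it
requires in full. In section~3 the same inequality yields a statement that
contains both theorems of [\ref{St}].

Throughout, $N_q$ is the $\bar\partial$-Neumann operator, which inverts
$\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$ on square integrable
$(0,q)$-forms. The survey [\ref{B-S2}] describes its regularity theory.
\bigskip
\goodbreak

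\centerline{2. GOOD STEIN NEIGHBORHOODS AND MEAN VALUES}

Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain with $C^\infty$
boundary and outward unit normal $\nu$. Let
\[
\rho(z):=\dist(z,\Omega)-\dist(z,\C^n\setminus\Omega)
\]
be the signed distance, and put $\Omega_\vp:=\{\rho<\vp\}$. The function
$\rho$ is $1$-Lipschitz on $\C^n$ and is a smooth defining function near
$b\Omega$. Also, $\rho(p+\vp\nu(p))=\vp$ for $p\in b\Omega$ and small $\vp>0$.
For $p$ near $b\Omega$ and $v,w\in\C^n$, write
\[
\partial\rho_p(v):=\sum_j\frac{\partial\rho}{\partial z_j}(p)v_j,\qquad
\cL_p(v,w):=\sum_{j,k}\frac{\partial^2\rho}{\partial z_j\partial\bar z_k}(p)
v_j\ovl w_k .
\]
Let $T_p:=\ker\partial\rho_p$ be the complex tangent space, and let
$\cN_p:=\{w\in T_p:\cL_p(w,w)=0\}$ be the set of Levi null vectors. The
$L^2$-Sobolev space of $(0,q)$-forms of order $s$ is denoted by
$W^s_{(0,q)}(\Omega)$.

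\begin{thm}[Straube]\label{thm1}
Suppose that for all small $\vp>0$ there is a pseudoconvex domain $D_\vp$ with
\[
\Omega_{r(\vp)\vp}\subseteq D_\vp\subseteq\Omega_\vp ,
\]
where $1-r(\vp)=o(\vp^2)$ as $\vp\to0^+$. Then $N_q$ is bounded on
$W^s_{(0,q)}(\Omega)$ for every $s\ge0$ and $1\le q\le n$.
\end{thm}

\begin{rem}\label{rem1}
We use two known results. The first is Oka's lemma: if $D\subsetneq\C^n$ is
pseudoconvex, then $-\log\dist(\,\cdot\,,\C^n\setminus D)$ is plurisubharmonic
on $D$ ([\ref{H}], section~2.6, where this is one of the equivalent
definitions of pseudoconvexity). The second is the criterion of Boas and
Straube ([\ref{B-S1}, \ref{B-S3}]; see also [\ref{B-S2}], section~6). It
states that the conclusion of Theorem~\ref{thm1} holds on any smooth bounded
pseudoconvex domain such that, for every $\eta>0$, there is a smooth vector
field $X$ of type $(1,0)$ near $b\Omega$ with
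\begin{equation}\label{eq1}
X\rho=1\quad\text{and}\quad
\bigl|\partial\rho\bigl([X,\partial/\partial\bar z_k]\bigr)\bigr|<\eta
\quad\text{on }b\Omega,\qquad 1\le k\le n.
\end{equation}
\end{rem}

To prove Theorem~\ref{thm1}, we first show that
\begin{equation}\label{eq2}
\cL_p(v,w)=0\qquad\text{for all }p\in b\Omega,\ w\in\cN_p,\ v\in\C^n .
\end{equation}
We may take $|v|=|w|=1$. For small $t>0$ put $h:=tw+t^2v$, and let $M$ denote
the mean over the circle $\theta\mapsto p+e^{i\theta}h$. Expand $\rho$ about
$p$ to third order, with remainder $O(t^4)$ on this circle. The linear term is
$O(t^2)$, because $\partial\rho_p(w)=0$. The linear and cubic terms are odd,
so they have mean zero. The quadratic term has mean $\cL_p(h,h)$. Since
$\cL_p(w,w)=0$, it follows that
\begin{equation}\label{eq3}
\rho=O(t^2)\ \text{ on the circle},\qquad
M(\rho)=2t^3\re\cL_p(v,w)+O(t^4),
\end{equation}
with constants depending only on $\Omega$.

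Put $a:=r(\vp)\vp$ and $d(z):=\dist(z,\C^n\setminus D_\vp)$. The point
$p+\vp\nu(p)$ is not in $D_\vp$, and the $1$-Lipschitz function $\rho$ is at
least $a$ outside $D_\vp$. Hence
\begin{equation}\label{eq4}
d(p)\le\vp\qquad\text{and}\qquad d\ge a-\rho .
\end{equation}
Fix $0<\delta<1/2$ and take $t=\delta a$. For small $\vp$ we have $a<1$ and
$|h|\le2t<a\le d(p)$, so the closed disc bounded by our circle lies in
$D_\vp$. By (\ref{eq3}), we also have $|\rho|/a\le1/2$ on the circle. Now apply
the sub-mean value inequality to $-\log(d/a)$. Together with (\ref{eq4}), the
inequality $-\log(1-x)\le x+x^2$ for $|x|\le1/2$, and (\ref{eq3}), it gives
\begin{equation}\label{eq5}
\begin{split}
\log r(\vp)\le-\log\frac{d(p)}a
&\le M\Bigl(-\log\Bigl(1-\frac\rho a\Bigr)\Bigr)
\le\frac{M(\rho)}a+\frac{M(\rho^2)}{a^2}\\
&\le a^2\delta^3\bigl(2\re\cL_p(v,w)+C\delta\bigr),
\end{split}
\end{equation}
where $C$ depends only on $\Omega$. By hypothesis, $\log r(\vp)=o(a^2)$.
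Divide by $a^2\delta^3$, let $\vp\to0$, and then let $\delta\to0$. The result
is $\re\cL_p(v,w)\ge0$. This holds with $v$ replaced by $e^{i\varphi}v$ for
every real $\varphi$, which proves (\ref{eq2}).

It remains to obtain fields satisfying (\ref{eq1}); the construction is a
variant of the one in [\ref{B-S1}], pp.~85--86. Fix $p\in b\Omega$. The form
$\cL_p$ is positive semidefinite on $T_p$, so $T_p=\cN_p\oplus E$ with $\cL_p$
positive definite on $E$. Subtracting a suitable element of $E$ from $\nu(p)$
gives a vector $v\notin T_p$ such that $\cL_p(v,\cdot)$ vanishes on $E$. By
(\ref{eq2}) it vanishes on all of $T_p$, so
$\cL_p(v,\cdot)=c\,\ovl{\partial\rho_p(\cdot)}$ for some $c\in\C$. In terms of
the constant field $V:=\sum_jv_j\,\partial/\partial z_j$, this says that
$\bar\partial(V\rho-c\rho)=0$ at $p$. Since $V\rho(p)\ne0$, the field
\[
X_p:=\frac{V}{V\rho-c\rho}
\]
is smooth near $p$, and $X_p\rho=1$ on $b\Omega$. Its coefficients satisfy the
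Cauchy--Riemann equations at $p$, so the commutators
$[X_p,\partial/\partial\bar z_k]$ vanish there. Thus, given $\eta>0$, the
field $X_p$ satisfies (\ref{eq1}) at the boundary points in some neighborhood
$U_p$ of $p$.

Cover $b\Omega$ by finitely many $U_{p_i}$, choose nonnegative
$\chi_i\in C_0^\infty(U_{p_i})$ with $\sum_i\chi_i=1$ near $b\Omega$, and set
$X:=\sum_i\chi_iX_{p_i}$. On $b\Omega$ we have $X\rho=1$ and
\[
\partial\rho\bigl([X,\partial/\partial\bar z_k]\bigr)
=\sum_i\chi_i\,\partial\rho\bigl([X_{p_i},\partial/\partial\bar z_k]\bigr)
-\sum_i\frac{\partial\chi_i}{\partial\bar z_k}\,X_{p_i}\rho .
\]
The first sum has modulus less than $\eta$. The second vanishes, because
$X_{p_i}\rho=1$ and $\sum_i\chi_i=1$. So $X$ satisfies (\ref{eq1}), and
Theorem~\ref{thm1} is proved.

\smallskip
\begin{rem}\label{rem2}
The identity (\ref{eq2}), and the plan of proving regularity through it, are
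due to Straube, who also uses Oka's lemma, but for $\Omega$ itself. Allowing a
null vector to tilt by an amount comparable to the distance from the boundary
is a familiar device in the study of Stein neighborhoods; compare
[\ref{Sa}]. The contribution here is the integrated inequality (\ref{eq5}) on
$D_\vp$. It also shows where the exponent $2$ in the hypothesis comes from. On
a circle of radius about $t$, tilted by $t$, the mixed term contributes to the
mean at order $t^3/a$, while the error is $O(t^4/a^2)$. A nonzero mixed term
therefore dominates for $t$ up to a small multiple of $a$, at which point its
contribution has order $a^2$.
\end{rem}
\medskip
\goodbreak

\centerline{3. A GENERALIZATION}

The center of the circle in (\ref{eq5}) need not lie on $b\Omega$, and the
pseudoconvex domain may depend on the center. With $\Omega$ and $\rho$ as in
section~2, this gives the following statement.

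\begin{thm}\label{thm2}
Suppose that for every $p\in b\Omega$ and every unit vector $w\in\cN_p$ there
are points $p_m\to p$, vectors $w_m\in\cN_{p_m}$ with $w_m\to w$, positive
numbers $a_m\to0$, and pseudoconvex domains $G_m$ such that
\[
\{\rho<\rho(p_m)+a_m\}\subseteq G_m,\qquad
\dist(p_m,\C^n\setminus G_m)=a_m+o(a_m^3).
\]
Then $N_q$ is bounded on $W^s_{(0,q)}(\Omega)$ for every $s\ge0$ and
$1\le q\le n$.
\end{thm}

For the proof, normalize $w_m$ to have length one, and let
$d_m:=\dist(\,\cdot\,,\C^n\setminus G_m)$. The estimates (\ref{eq3}) hold for
$\rho-\rho(p_m)$ at $(p_m,w_m)$, uniformly for large $m$, and
$d_m\ge a_m-(\rho-\rho(p_m))$ as in (\ref{eq4}). For $|v|=1$ and
$0<\delta<1/2$, the computation (\ref{eq5}), started at its second term, gives
\[
-\log\frac{d_m(p_m)}{a_m}\le
a_m^2\delta^3\bigl(2\re\cL_{p_m}(v,w_m)+C\delta\bigr).
\]
The left side is $o(a_m^2)$. Dividing by $a_m^2\delta^3$ and letting first
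$m\to\infty$ and then $\delta\to0$, we obtain (\ref{eq2}) as before. The
construction of the vector fields used only (\ref{eq2}) and the
pseudoconvexity of $\Omega$, so Theorem~\ref{thm2} follows.

\smallskip
\begin{rem}\label{rem3}
Theorem~\ref{thm1} is the case $p_m=p$, $w_m=w$, $G_m=D_{1/m}$,
$a_m=r(1/m)/m$. Theorem~2 of [\ref{St}] assumes that each null vector at a
boundary point is a limit of vectors $w_m\in\cN_{p_m}$ at points
$p_m\in\Omega$ tending to that point. It is the case $G_m=\Omega$,
$a_m=-\rho(p_m)$, in which the term $o(a_m^3)$ is zero.
\end{rem}
\bigskip
\goodbreak

\centerline{REFERENCES}

\begin{enumerate}
\item\label{B-S1}
Harold P.\ Boas and Emil J.\ Straube: \ Sobolev estimates for the
$\bar\partial$-Neumann operator on domains in $\C^n$ admitting a defining
function that is plurisubharmonic on the boundary, Math.\ Z. {\bf 206} (1991),
81--88.

\item\label{B-S3}
Harold P.\ Boas and Emil J.\ Straube: \ De Rham cohomology of manifolds
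containing the points of infinite type, and Sobolev estimates for the
$\bar\partial$-Neumann problem, J.\ Geom.\ Anal. {\bf 3} (1993), 225--235.

\item\label{B-S2}
Harold P.\ Boas and Emil J.\ Straube: \ Global regularity of the
$\bar\partial$-Neumann problem: a survey of the $L^2$-Sobolev theory, Several
Complex Variables, MSRI Publications {\bf 37}, 79--111, Cambridge Univ.\
Press, 1999.

\item\label{H}
Lars H\"ormander: \ An Introduction to Complex Analysis in Several Variables,
second edition, North-Holland, 1973.

\item\label{L}
Bingyuan Liu: \ Pseudoconvexity of level sets, preprint, 2026,
arXiv:2606.12672.

\item\label{Sa}
S\"onmez \c{S}ahuto\u{g}lu: \ Strong Stein neighborhood bases,
arXiv:0705.0507.

\item\label{St}
Emil J.\ Straube: \ Good Stein neighborhood bases and regularity of the
$\bar\partial$-Neumann problem, Illinois J.\ Math. {\bf 45} (2001), 865--871.

\item\label{W}
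Barnet M.\ Weinstock: \ Some conditions for uniform $H$-convexity, Illinois
J.\ Math. {\bf 19} (1975), 400--404.
\end{enumerate}

\end{document}
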